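\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\def\PP{\mathbb{P}}\def\CC{\mathbb{C}}\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}\def\Aff{\mathbb{A}}
\def\cO{{\mathcal O}}\def\cU{{\mathcal U}}\def\cV{{\mathcal V}}
\def\fm{{\mathfrak m}}
\def\ra{\rightarrow}\def\lra{\longrightarrow}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coker}{coker}

\title{Quadrics through five points and the cousin of the Segre cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Manivel's theorem, which constructs the Fano fourfold attached to four
skew-symmetric forms in five variables from five planes in a four-dimensional quadric. By restricting
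to lines the quadrics through five points of $\PP^3$, we show directly that this fourfold is the
blow-up of the product of the ideals of the planes. The theorem follows by exchanging the order of
two blow-ups.
\end{abstract}

\maketitle

\section{Introduction}

Apart from products, few Fano fourfolds of large Picard number are known. One of them, of Picard
number six, was studied by Manivel \cite{man} as an analogue of the Segre cubic. Let $V_4$ and $V_5$
be complex vector spaces of the indicated dimensions, and let $\theta:V_4\ra\wedge^2V_5^\vee$ be a
general linear map. The fourfold is
$$X_4=\{(U,V)\in G(2,V_4)\times G(3,V_5),\quad \theta(u)_{|V}=0\ \text{ for all } u\in U\}.$$
More precisely, it is the zero scheme of the section of $\cU^\vee\boxtimes\wedge^2\cV^\vee$ given by
$\theta$, where $\cU$ and $\cV$ are the tautological bundles. The purpose of this note is to give a
simple proof of the main theorem of \cite{man}.

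\medskip\noindent {\bf Theorem.} {\it
Let $\pi_1,\ldots,\pi_5$ be general planes of the same family in the smooth quadric $\QQ^4$. Any two
of them meet at one point, and these ten points are distinct. Let $G_0$ be the blow-up of $\QQ^4$ at
the ten points, and $G_1$ the blow-up of $G_0$ along the strict transforms of the planes.

Then $X_4$ is a smooth Fano fourfold, and there is a morphism $G_1\ra X_4$ contracting the strict
transforms of the ten exceptional divisors of $G_0\ra\QQ^4$. This morphism is the blow-up of ten
disjoint copies of $\PP^1\times\PP^1$.}

\medskip
The original proof \cite[\S 4.3, \S 4.4]{man} uses the classification of pencils of skew-symmetric
forms in five variables. It determines the fibers of $X_4\ra G(2,V_4)$ orbit by orbit, and then
compares them with the exceptional divisors of $G_1$. The rational map
$G(2,V_4)\dashrightarrow G(3,V_5)$ that we use below comes from that proof, and Manivel deduces from
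his theorem that it is given by the cubics containing the five planes \cite[\S 6]{man}.

We go the other way, and start by computing the base ideal of this map. It is the Fitting ideal of a
sheaf that measures the failure of the quadrics through five points of $\PP^3$ to cut out all the
quadrics on a variable line. Using only pairs of planes, one sees that this sheaf is
$\cO_{\pi_1}\oplus\cdots\oplus\cO_{\pi_5}$. This is Proposition \ref{minors}, and it is the new
ingredient. No classification of pencils is needed, no special fiber has to be computed from
$\theta$, and the existence of the contraction becomes a formal property of blow-ups.

\smallskip
Several recent papers are closely related. Belmans and Reineke \cite{br} identify $X_4$ with a moduli
space of quiver representations. Masamura \cite[Theorem 1.3]{mas} determines when the successive
blow-up of $\QQ^4$ along transverse planes of one family is Fano, by means of Harder--Narasimhan
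filtrations on curves. His criterion covers five general planes, but it does not identify the
blow-up with the zero locus $X_4$. Here we prove this identification, and the Fano property comes from
adjunction, as in \cite{man}. The local structure of the blow-up of two transverse surfaces, which
appears in our last section, is well known: see \cite[Lemma 2.10]{cas}, \cite[Corollary 2.2]{sec} and
\cite[Lemma 2.4]{mas}. Our proof does not rely on any of these papers.

\section{Pfaffians}

The two lemmas in this section are classical, and we include their short proofs. For the general
theories to which they belong, see \cite{be} and \cite{bz} respectively.

Fix an isomorphism $\wedge^5V_5^\vee\simeq\CC$, so that the wedge product identifies
$\wedge^4V_5^\vee$ with $V_5$. Any $\theta$ then defines a linear map
$$\kappa=\kappa_\theta: S^2V_4\lra V_5,\qquad uv\mapsto\theta(u)\wedge\theta(v).$$
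Its transpose sends $h\in V_5^\vee$ to the quadratic form $Q_h(v)=h\wedge\theta(v)\wedge\theta(v)$.
The forms $Q_h$ are the linear combinations of the five $4\times4$ Pfaffians of $\theta$.

\begin{lemma}\label{five}
For $\theta$ general there are vectors $p_1,\ldots,p_5\in V_4$, any four of them independent, such
that evaluation at these vectors gives an exact sequence
$$0\lra V_5^\vee\stackrel{Q}{\lra}S^2V_4^\vee\stackrel{\ev}{\lra}\CC^5\lra 0.$$
\end{lemma}

\proof
When $\theta$ is injective, the common zeros of the $Q_h$ are the points where $\PP(V_4)$ meets the
Grassmannian $G(2,V_5^\vee)\subset\PP(\wedge^2V_5^\vee)$, which has codimension three and degree
five. Consider the following open conditions on an injective $\theta$: the intersection is
transverse, no four of its five points are coplanar, and $h\mapsto Q_h$ is injective.

They all hold in the following example. Take indices in $\ZZ/5\ZZ$, let $V_4$ be the hyperplane
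$\sum x_i=0$ in $\CC^5$, and let $f_1,\ldots,f_5$ be a basis of $V_5^\vee$. Put
$$\theta(x)=\sum_i x_i\,f_i\wedge f_{i+1}.$$
Up to sign, the Pfaffians are the five monomials $x_ix_{i+2}$. They are independent on $V_4$, because
a nonzero quadric divisible by $\sum x_i$ involves the square of some variable. Their common zeros in
$\PP(V_4)$ are the five cyclic shifts of $[1,-1,0,0,0]$. No four of these are coplanar, and the
intersection is transverse by B\'ezout's theorem.

So the conditions hold for $\theta$ general, and we let $p_1,\ldots,p_5$ represent the five points.
Then $Q$ is injective and $\ev\circ\,Q=0$. Moreover $\ev$ is surjective, since any four of the points
lie on a pair of planes that avoids the fifth. As $\dim S^2V_4^\vee=10$, the sequence is exact. \qed

\begin{lemma}\label{pencil}
Let $U\in G(2,V_4)$ be such that $\kappa$ is injective on $S^2U$. Then $(U,V)$ belongs to $X_4$ if
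and only if $V=\kappa(S^2U)$.
\end{lemma}

\proof
The three-dimensional space $\kappa(S^2U)$ is spanned by the vectors $k_u=\theta(u)\wedge\theta(u)$,
for $u\in U$. Suppose that $(U,V)\in X_4$, and let $a,b$ be a basis of $V^\perp\subset V_5^\vee$. For
$u\in U$ we can write $\theta(u)=a\wedge c+b\wedge d$. Then $a\wedge k_u=b\wedge k_u=0$, that is,
$k_u\in V$. Hence $V=\kappa(S^2U)$.

For the converse, note that $k_u$ lies in the kernel of $\theta(u)$. Indeed, any two-form in five
variables can be written as $a\wedge c+b\wedge d$, and its square is killed by $a,b,c,d$. If $u,v$ is
a basis of $U$, it follows that $\theta(u)$ and $\theta(v)$, hence all the forms in $\theta(U)$,
vanish on the pair $(k_u,k_v)$. This is also true if $u,v$ are proportional, since $k_u,k_v$ are then
proportional. So $\kappa(S^2U)$ is isotropic for all the forms in $\theta(U)$. \qed

\medskip\noindent {\it Notations}.
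From now on $\theta$ is general and $G=G(2,V_4)\simeq\QQ^4$. We let $\pi_i\subset G$ be the plane of
those $U$ that contain $p_i$. Its ideal sheaf is $I_i$, and
$$I=I_1I_2I_3I_4I_5.$$
The planes $\pi_i$ and $\pi_j$ meet only at $p_{ij}=\langle p_i,p_j\rangle$, and this point lies on
none of the other three. We denote its ideal sheaf by $\fm_{ij}$.

If $V_4=\langle u,v\rangle\oplus W$, the standard chart of $G$ centered at $\langle u,v\rangle$ is
$$\Aff^2\times\Aff^2\simeq W\times W\lra G,\qquad (x,y)\mapsto\langle u+x,v+y\rangle.$$
On this chart $W$ trivializes $V_4/\cU$, and the class of $u$ is $-x$. Taking $u=p_i$, we see that
$\pi_i$ is the zero scheme of the section $p_i$ of $V_4/\cU$. Equivalently, $I_i$ is generated by the
functions $\lambda(p_i)$, where $\lambda$ runs over a local frame of
$\cU^\perp=(V_4/\cU)^\vee$. Taking also $v=p_j$, we get
\begin{equation}\label{local}
I_i=(x_1,x_2),\qquad I_j=(y_1,y_2),\qquad \fm_{ij}=I_i+I_j,\qquad I=I_iI_j
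\end{equation}
in a neighbourhood of $p_{ij}$.

\section{The fourfold as a blow-up}

\subsection{The base ideal}

Restricting $\kappa$ gives a morphism of vector bundles
$$\phi: S^2\cU\lra V_5\otimes\cO_G.$$
Recall that if a coherent sheaf is the cokernel of a morphism from a vector bundle to a vector bundle
of rank $r$, then the ideal of $r\times r$ minors of this morphism depends only on the sheaf. It is
its zeroth Fitting ideal \cite[\S 20.2]{eis}.

\begin{prop}\label{minors}
The cokernel of the transpose $\phi^t$ is $\cO_{\pi_1}\oplus\cdots\oplus\cO_{\pi_5}$. As a
consequence, the $3\times 3$ minors of $\phi$ generate the ideal $I$.
\end{prop}

\proof
A quadratic form on $V_4$ can be restricted to $U$, or evaluated at the $p_i$. This gives two
surjections
$$S^2\cU^\vee\longleftarrow S^2V_4^\vee\otimes\cO_G\stackrel{\ev}{\lra}\cO_G^{\oplus5}.$$
The kernel of the first one is $\cU^\perp\cdot V_4^\vee$. By Lemma \ref{five} the kernel of the second
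one is $V_5^\vee\otimes\cO_G$, which maps to $S^2\cU^\vee$ by $\phi^t$. Dividing by the sum of the two
kernels, we get
$$\coker(\phi^t)\simeq\cO_G^{\oplus5}/M,\qquad\text{where}\quad M=\ev(\cU^\perp\cdot V_4^\vee).$$
Let $\epsilon_1,\ldots,\epsilon_5$ be the standard basis of $\cO_G^{\oplus 5}$. Then $M$ is generated
by the sections
$$\ev(\lambda\mu)=\sum_i\lambda(p_i)\mu(p_i)\,\epsilon_i,$$
where $\lambda$ is a local section of $\cU^\perp$ and $\mu\in V_4^\vee$. In particular
$M\subset\bigoplus_iI_i\epsilon_i$.

We check the opposite inclusion near a given point of $G$. Since the $p_i$ span $V_4$, two of them
form a local frame of $V_4/\cU$. Let $\lambda$ be either member of the dual frame of $\cU^\perp$. It
is enough to show that $\lambda(p_i)\epsilon_i\in M$ for all $i$. By construction there is an index
$k$ such that $\lambda(p_k)$ vanishes identically, and for $i=k$ there is nothing to prove. For
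$i\ne k$, let $\mu$ be the linear form with $\mu(p_i)=1$ that vanishes on the three vectors other than
$p_i$ and $p_k$. Then
$$\ev(\lambda\mu)=\lambda(p_i)\,\epsilon_i,$$
as required. Thus $\coker(\phi^t)\simeq\bigoplus_i\cO_G/I_i$.

Locally, this direct sum is presented by a block diagonal $5\times10$ matrix whose $i$-th block is a
row of two generators of $I_i$. The maximal minors of this matrix generate $I_1\cdots I_5$, hence so
do those of $\phi$. \qed

\subsection{The graph}

Recall that if sections $s_0,\ldots,s_n$ of a line bundle on a variety $Y$ have base ideal $A\neq0$,
then $\Bl_AY$ is the closure in $Y\times\PP^n$ of the graph of $[s_0,\ldots,s_n]$, with its reduced
structure \cite[Proposition IV-22]{eh}.

\begin{prop}\label{graph}
$X_4$ is a smooth Fano fourfold, and its projection to $G$ is the blow-up of the ideal $I$.
\end{prop}

\proof
The bundle $\cU^\vee\boxtimes\wedge^2\cV^\vee$ on the tenfold $G\times G(3,V_5)$ has rank six and
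determinant $\cO(3,4)$, and it is generated by $V_4^\vee\otimes\wedge^2V_5^\vee$. By Bertini's theorem
$X_4$ is smooth, and all its components have dimension four. By adjunction $-K_{X_4}$ is the
restriction of $\cO(4,5)\otimes\cO(-3,-4)=\cO(1,1)$, which is ample.

The $3\times3$ minors of $\phi$ are the Pl\"ucker coordinates of the rational map
$$G\dashrightarrow G(3,V_5),\qquad U\mapsto\kappa(S^2U).$$
By Proposition \ref{minors}, $\kappa$ is injective on $S^2U$ exactly when $U$ is outside the five
planes, and $\Bl_IG$ is the closure of the graph $\Gamma$ of our map over this open set. By Lemma
\ref{pencil}, $\Gamma$ is the set of points $(U,V)\in X_4$ such that $\kappa$ is injective on $S^2U$.
Since $X_4$ is reduced, it only remains to see that $\Gamma$ is dense in $X_4$.

For this we let $\theta$ vary in the $40$-dimensional space $V_4^\vee\otimes\wedge^2V_5^\vee$. The
triples $(\theta,U,V)$ such that $\theta(U)$ vanishes on $V$ form a vector bundle of rank $34$ over
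$G\times G(3,V_5)$, hence an irreducible variety of dimension $44$. Those for which $\kappa_\theta$ is
not injective on $S^2U$ form a closed subset. It is a proper subset because $\Gamma\neq\emptyset$, so
its dimension is at most $43$. Its fiber over a general $\theta$, which is $X_4\setminus\Gamma$,
therefore has dimension at most three, and contains no component of $X_4$. \qed

\section{Exchanging the blow-ups}

If $A$ and $B$ are nonzero ideal sheaves on a variety, then blowing up $AB$ is the same as blowing up
$A$, and then the inverse image ideal of $B$ \cite[Tag 080A]{stacks}. In particular an invertible
factor does not affect a blow-up. We apply this in both orders to $I$ and to the ideal
$J=\prod_{i<j}\fm_{ij}$ of the ten points. The result will be the diagram
$$\xymatrix{ & G_1=\Bl_{IJ}G\ar[dl]\ar[dr] & \\
G_0=\Bl_JG\ar[dr] & & X_4=\Bl_IG\ar[dl] \\
 & G & }$$

\medskip\noindent {\it Proof of the Theorem.}
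The two families of planes in $\QQ^4\simeq G$ are exchanged by an automorphism. One of them is
parametrized by $\PP(V_4)$, a point giving the plane of lines through it. Since $PGL(V_4)$ acts
transitively on the quintuples of points no four of which are coplanar, we may assume that the five
planes are those of Section 2. They meet in the ten distinct points $p_{ij}$.

\smallskip
{\it Blow up $J$ first.} We get $G_0$, with exceptional divisors $E_{ij}$. Let $\Sigma_i$ be the
strict transform of $\pi_i$. Near $E_{ij}$ the coordinates of (\ref{local}) can be written as
$(x,y)=t(\xi,\eta)$, where $t$ is a local equation of $E_{ij}$ and one of $\xi_1,\xi_2,\eta_1,\eta_2$
is equal to $1$. Then
$$\Sigma_i=\{\xi=0\},\qquad\Sigma_j=\{\eta=0\},\qquad
I\cO_{G_0}=t^2\,(\xi_1,\xi_2)(\eta_1,\eta_2).$$
So the five surfaces $\Sigma_i$ are smooth and disjoint, and $I\cO_{G_0}$ is the ideal of their union
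up to an invertible factor. Hence $\Bl_{IJ}G=G_1$. Moreover the $\Sigma_i$ are transverse to the
exceptional divisors, so the strict transform $\tilde E_{ij}\subset G_1$ of $E_{ij}$ is also its total
transform:
\begin{equation}\label{total}
\fm_{ij}\cO_{G_1}=\cO_{G_1}(-\tilde E_{ij}).
\end{equation}

\smallskip
{\it Blow up $I$ first.} By Proposition \ref{graph} we get the smooth Fano fourfold $X_4$. By
(\ref{local}), over a neighbourhood of $p_{ij}$ it is obtained by blowing up $(x_1,x_2)$ and then
$(y_1,y_2)$. So over this neighbourhood $X_4\ra G$ coincides with
$$\Bl_0\Aff^2\times\Bl_0\Aff^2\lra\Aff^2\times\Aff^2.$$
The ideals $I_i$ and $I_j$ become the pull-backs of the ideals of the exceptional curves of the two
factors. Their sum $\fm_{ij}\cO_{X_4}$ is thus the ideal of the product
$S_{ij}\simeq\PP^1\times\PP^1$ of these two curves. Hence $\Bl_{IJ}G$ is the blow-up of $X_4$ along
the ten disjoint surfaces $S_{ij}$.

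\smallskip
Comparing the two descriptions, we conclude that $G_1$ is the blow-up of $X_4$ along the $S_{ij}$. By
(\ref{total}), the exceptional divisor over $S_{ij}$ is $\tilde E_{ij}$. \qed

\medskip\noindent {\it Remark.}
Let $F_i\subset X_4$ be the divisor defined by $I_i\cO_{X_4}$, and let $H_1,H_2$ be the pull-backs of
the hyperplane classes of $G$ and $G(3,V_5)$. The minors of $\phi$ are sections of
$\det(S^2\cU^\vee)=\cO_G(3)$. So Proposition \ref{minors} also gives the relation
$H_2=3H_1-F_1-\cdots-F_5$, which is used in \cite[\S 6]{man} to compute the Chow ring of $X_4$.

\end{document}
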